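\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Si}{Si}

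\title{Closing the Time-Query Gap for Halfspaces\\ under Gaussian and Uniform Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to approximate, within additive error $\eps$, the distance from a Boolean function on $\R^d$ to the nearest halfspace, for constant $d$. This problem has query complexity $\Theta(1/\eps^2)$, but the best published algorithm takes time $\tO(1/\eps^d)$. Ferreira Pinto, Palit, and Raskhodnikova proved a lower bound of $(1/\eps)^{\Omega(d)}$ for Statistical Query (SQ) algorithms under the Gaussian distribution. They asked whether the gap persists for general algorithms under the Gaussian and uniform distributions.

We show that it does not. For every constant $d$, we give a nonadaptive algorithm with running time $\tO(1/\eps^2)$ under the Gaussian distribution and under the uniform distributions on the cube and the sphere. This is optimal up to polylogarithmic factors. We then turn to algorithms that see only random labeled samples, and achieve time $(1/\eps)^{O(d/\log d)}$. This also beats the SQ bound, and it extends to every unknown distribution with bounded density. Both algorithms are unconditional, and both output a halfspace whose error is within $\eps$ of the best possible. Finally, we prove that the exponent $d/\log d$ is optimal up to a constant factor, unless the worst-case lattice problem $\mathrm{GapSVP}_{\sqrt n}$ has quantum algorithms with running time $2^{cn}$ for every $c>0$.
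\end{abstract}

\section{Introduction}

Property testers \cite{RS96,GGR98}, and the tolerant testers and distance approximation algorithms that generalize them \cite{PRR06}, are meant to be fast. Yet they are usually judged by the number of queries they make, and the two measures can be far apart. Ferreira Pinto, Palit, and Raskhodnikova \cite{FPR26} set out to understand which of the known gaps are inherent, with halfspaces as their central example. We answer their questions about halfspaces under the Gaussian and uniform distributions.

The task is to estimate, within additive error $\eps$, the distance from a function $f:\R^d\to\{\pm1\}$ to the nearest halfspace under a distribution $\cD$. The algorithm may draw labeled samples and query $f$. Throughout, $d$ is a constant and $\eps$ tends to zero.

Our main result is that, under these distributions, the gap disappears in every dimension: time $\tO(1/\eps^2)$ suffices. Our algorithm chooses its queries, so we also ask what can be done with samples alone. This is the usual setting of agnostic learning, and the one that SQ lower bounds are meant to predict. The prediction fails there too, but only by a logarithmic factor in the exponent. We give an algorithm with exponent $O(d/\log d)$, and a reduction showing that a smaller order of growth would speed up worst-case lattice algorithms. Table~\ref{tab} collects the results.

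\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Distribution & Samples and queries & Samples only\\ \hline
Gaussian, cube, sphere & $\widetilde\Theta(1/\eps^2)$ & $(1/\eps)^{\Theta(d/\log d)}$\\
Unknown, with bounded density & $(1/\eps)^{\Theta(d/\log d)}$ & $(1/\eps)^{\Theta(d/\log d)}$
\end{tabular}
\caption{Time complexity of distance approximation for halfspaces. The lower bounds with exponent $\Omega(d/\log d)$ assume that $\mathrm{GapSVP}_{\sqrt n}$ needs quantum time $2^{\Omega(n)}$. All other bounds are unconditional.}
\label{tab}
\end{table}

\subsection{Motivation: the gap for halfspaces}

By VC theory, $O(1/\eps^2)$ samples determine the distance to within $\eps$. The difficulty is to find a good halfspace for the sample. The algorithm of Matheny and Phillips \cite{MP21} does this in time $\tO(1/\eps^d)$, which matches the number of samples only in the plane.

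For worst-case distributions there is evidence that the exponent must grow with $d$. Under the $k$-SUM conjecture it is at least $\lceil (d+1)/2\rceil$ \cite{FPR26,MOP26}, and under a conjecture on affine degeneracy testing it is at least $d$ \cite{MOP26}. (The $k$-SUM conjecture has since been refuted for odd $k$ \cite{AV26,CIMY26}.) These reductions use carefully placed point sets. For the Gaussian distribution, \cite{FPR26} showed that SQ algorithms need $(1/\eps)^{\Omega(d)}$ queries of tolerance $\eps^{\Omega(d)}$. They left two questions about natural distributions open. Can a general algorithm beat $(1/\eps)^{\Omega(d)}$ under the Gaussian? And is there a gap, for any $d\ge3$, under the uniform distribution on the cube or the sphere?

\subsection{Overview of our results and techniques}

\paragraph{Halfspaces as Fourier coefficients.}
Both algorithms rest on one reduction (Proposition~\ref{prop:red}). Normalize a halfspace as the sign of $\ell_p(x)=x_d+\ip{w}{x'}+\theta$, where $x=(x',x_d)$ and $p=(w,\theta)$. The sign function is a superposition of waves $e^{itu}$, which we group into logarithmically many bands $t=Ns$ with $s\in[1/2,1]$. The key step is the substitution $z=(sx',s)$, which gives
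\[
e^{it\ell_p(x)}=e^{iNsx_d}\cdot e^{iN\ip{p}{z}}.
\]
The first factor does not depend on $p$. So the contribution of one band, as a function of $p$, is the Fourier transform of a single function of $z$. By Parseval's identity, only $\tO(1/\eps^2)$ of its Fourier coefficients matter. We turn them into a piecewise polynomial with $\tO(1/\eps^2)$ pieces that approximates the correlation of $f$ with every halfspace, and we maximize each piece in polylogarithmic time. The substitution needs only that the $(d-1)$-dimensional projections of $\cD$ are spread out. This is why it also works on the sphere.

\paragraph{Optimal time with queries.}
One query to $f$ gives an unbiased estimate of the function of $z$ at any chosen point. A sparse Fourier transform then finds its large coefficients in nearly linear time. This yields Theorem~\ref{thm:query}.

\paragraph{Beating the SQ bound with samples.}
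Without queries, finding the large coefficients resembles learning noisy parities, and we adapt the algorithm of Blum, Kalai, and Wasserman \cite{BKW03}. Subtracting samples that agree on a block of coordinates removes the block and roughly squares the signal. With $a$ blocks, the exponent is $O(d/a+2^a)$. Taking $a\approx\frac12\log d$ yields Theorem~\ref{thm:sample}. Our version tolerates arbitrary labels and unknown nonuniform distributions.

\paragraph{A matching lower bound.}
A sample-based algorithm can detect a faint cosine wave on $\Z_Q^d$, which is a form of learning with errors (LWE) in constant dimension. To decode an $n$-dimensional lattice, we build a chain of sublattices whose successive quotients are $\Z_Q^d$, with $Q=d^{O(n/d)}$. The halfspace algorithm, run with $1/\eps=d^{O(n/d)}$, identifies cosets in these quotients. Regev's quantum procedure \cite{Reg09} supplies the samples it needs. An exponent $\omega$ for halfspaces thus gives time $2^{O(\omega n\log d/d)}$ for lattices (Theorem~\ref{thm:lower}). The same reduction shows that Theorem~\ref{thm:query} needs to know the distribution.

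\subsection{Related work}

\paragraph{Halfspaces.}
Berman, Murzabulatov, and Raskhodnikova \cite{BMR22} studied distance approximation for halfplanes under the uniform distribution. For large $d$, agnostic learning from Gaussian samples is hard for SQ algorithms \cite{DKZ20} and under lattice assumptions \cite{DKR23,Tie23}. Those results concern the regime in which $d$ grows. Diakonikolas et al.\ \cite{DKK24} showed that queries help under the Gaussian, with an algorithm running in time $\poly(d/\eps)+2^{\poly(1/\eps)}$. Their bound is aimed at large $d$, and is exponential in $1/\eps$. Feldman \cite{Fel09} showed that queries do not help distribution-free agnostic learning, and the second row of Table~\ref{tab} is in the same spirit.

\paragraph{Fourier methods.}
Expanding ridge functions into waves along a line is classical; see, e.g., \cite{Can99}. Lemma~\ref{lem:spline} is the B-spline gridding used in nonuniform Fourier transforms \cite{Bey95}. Lemma~\ref{lem:sft} is a sparse Fourier transform in the tradition of \cite{GL89,GMS05,HIKP12}. We include its proof because we need an entrywise guarantee from a noisy oracle on the torus.

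\paragraph{Lattices.}
Our reduction follows the iterative scheme of Regev \cite{Reg09}, including his coordinate-by-coordinate reduction from search to decision. Trading dimension for modulus in LWE is due to \cite{BLP13}, and using auxiliary lattices with a prescribed quotient group is due to \cite{GINX16}. Lattice reductions that run in exponential time were studied in \cite{ABB23}. The closest result in spirit is that of Brakerski, Stephens-Davidowitz, and Vaikuntanathan \cite{BSV21}, who derived a tight bound for average-case $k$-SUM, also with a logarithm in the exponent, from exponential lattice hardness.

Exponential hardness is a strong assumption. Subexponential algorithms for 3-SAT have recently been reported (see \cite{HLLO26}), and a preliminary draft \cite{Sim26} claims a polynomial-time quantum algorithm for approximation factors slightly above $\sqrt n$. We therefore state Theorem~\ref{thm:lower} as a reduction, which is valid whatever the complexity of lattice problems turns out to be.

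\subsection{Open questions}

Can the reduction in Theorem~\ref{thm:lower} be made classical? What is the best sample-based exponent in small dimensions, such as $d=3$? Our query algorithm hides a factor $\log^{O(d)}(1/\eps)$, and we do not know how much of it is needed. We also do not know whether polynomial threshold functions admit query algorithms whose exponent is independent of the degree.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:red} reduces the problem to finding large Fourier coefficients. Sections~\ref{sec:query} and~\ref{sec:sample} find them with queries and with samples, respectively. Section~\ref{sec:lower} proves the lower bound.

\section{Our model and setup}\label{sec:model}

\subsection{Computational model}

Since the points of the domain are real vectors, we describe our algorithms on a real RAM. Arithmetic, elementary functions, drawing a uniform number from $[0,1]$, and taking the floor of a polynomially bounded number cost unit time. Theorem~\ref{thm:lower} concerns the logarithmic cost RAM used in \cite{FPR26}, with the coordinates of samples read bit by bit. The algorithm that it matches runs in that model as well (Remark~\ref{rem:bits}).

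\subsection{Distance approximation}

Fix $d\ge2$. Let $\cH$ be the class of functions $x\mapsto\sgn(\ip wx+\theta)$ on $\R^d$, where $\sgn(0)=1$. It contains the two constants. For measurable $f:\R^d\to\{\pm1\}$,
\[
\dist_\cD(f,\cH)=\inf_{h\in\cH}\Pr_{x\sim\cD}[f(x)\ne h(x)]=\frac12-\frac12\sup_{h\in\cH}\int fh\,d\cD .
\]

\begin{definition}[Approximator]
An \emph{approximator} for $\cD$ is given $\eps$, labeled samples $(x,f(x))$ with $x\sim\cD$, and query access to $f$. With probability at least $2/3$, it outputs $\dist_\cD(f,\cH)$ to within $\eps$. It is \emph{proper} if it then also outputs a halfspace at distance at most $\dist_\cD(f,\cH)+\eps$ from $f$. It is \emph{sample-based} if it makes no queries.
\end{definition}

The \emph{standard distributions} are $\mathcal N(0,I_d)$ and the uniform distributions on $[-1,1]^d$ and on the unit sphere of $\R^d$. A distribution has \emph{bounded density} if it is supported on $[-1,1]^d$ and has density at most a known constant $M_0\geq2$.

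The next lemma lets our lower bounds use random labels in place of a function.

\begin{lemma}[Random labels]\label{lem:labels}
Let $\cD$ have no atoms, let $\varphi:\R^d\to[-1,1]$ be measurable, and let $\eps,T>0$. There is a random function $f:\R^d\to\{\pm1\}$ with the following properties.
\begin{enumerate}
\item With probability at least $0.99$, every $h\in\cH$ satisfies $|\int(f-\varphi)h\,d\cD|\le\eps$.
\item A sequence of $T$ labeled samples of $f$ is within statistical distance $0.01$ of $T$ independent pairs $(x,y)$ with $x\sim\cD$ and $\E[y\mid x]=\varphi(x)$.
\item If $\varphi$ is constant, then $f$ is constant on the cells of a fixed partition, and its values on the cells are independent with mean $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $\R^d$ into finitely many cells of mass at most $\zeta$. For each cell $C$, draw an independent uniform $U_C\in[-1,1]$, and set $f(x)=\sgn(\varphi(x)-U_C)$ on $C$. Item~3 is immediate. Item~2 holds for small $\zeta$, since the samples fall in distinct cells with probability at least $1-T^2\zeta$. For fixed $h$, Hoeffding's inequality gives $|\int(f-\varphi)h\,d\cD|\le\eps/2$ except with probability $2e^{-\Omega(\eps^2/\zeta)}$. A class of finite VC dimension has a finite $\eps/4$-cover in $L^1(\cD)$ \cite{Hau95}. A union bound over this cover gives Item~1 for small $\zeta$.
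\end{proof}

\subsection{Spread measures}

Write $x_{-j}$ for $x$ with its $j$th coordinate deleted. Our algorithms use only the following features of the distribution.

\begin{definition}[Spread measure, line sampler]
Let $M\geq1$ and $0<\delta\le\eps$. A measure $\mu$ on $[-1,1]^d$ of total mass at most $1$ is \emph{$(M,\delta)$-spread} if
\begin{enumerate}
\item $\mu\{x:|\ip wx+\theta|\le\delta\}\le\eps$ whenever $\|w\|_\infty\ge1$, and
\item for every $j$, the image of $\mu$ under $x\mapsto x_{-j}$ has a density $\rho_j$ with $\int\rho_j^2\le M$.
\end{enumerate}
A \emph{line sampler} for $\mu$ takes $j$ and $x'\in[-1,1]^{d-1}$. In constant time, it returns a random point $x$ with $x_{-j}=x'$ and a weight $W\ge0$. We require that $\int\E[W\phi(x)]\,dx'=\int\phi\,d\mu$ for all bounded measurable $\phi$, and that $\int\E[W^2]\,dx'\le M$.
\end{definition}

The existence of a line sampler implies Condition~2, because $\rho_j(x')=\E[W]$.

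\begin{lemma}\label{lem:spread}
Let $\cD$ be standard or have bounded density. After scaling $\R^d$ by a known factor, there is an explicit set $X\subseteq[-1,1]^d$ with $\cD(X)\ge1-\eps$ such that the restriction $\mu$ of $\cD$ to $X$ is $(M,\delta)$-spread, with $M=\log^{O(d)}(1/\eps)$ and $\delta=\Omega(\eps^2)$. It has a line sampler if $\cD$ is standard or if its density can be evaluated in constant time.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ has a density $\rho\le M_0$ on the cube. A slab as in Condition~1 has mass at most $2^dM_0\delta$. Choose $x_j$ uniformly in $[-1,1]$ and put $W=2\rho(x)$. Then $\int\E[W^2]\,dx'=2\int\rho^2\le2M_0$. This covers the cube and bounded densities. It also covers the Gaussian, after we shrink space by a factor $O(\sqrt{\log(1/\eps)})$ and restrict to the cube.

On the sphere, the projection to any unit direction has density proportional to $(1-u^2)^{(d-3)/2}$. So slabs have mass $O(\sqrt\delta)$. Let $X$ consist of the points of the sphere with all $|x_j|\ge\zeta$, for a suitable $\zeta=\Theta(\eps)$. If $\|x'\|\ge1$, return $W=0$. Otherwise take $x_j=\pm\sqrt{1-\|x'\|^2}$ with a random sign, and $W=2\cdot\mathbf 1_X(x)/(\alpha|x_j|)$, where $\alpha$ is the area of the sphere. The formula for the area of a graph gives the required identity. Taking $\phi=W$ in it gives $\int\E[W^2]\,dx'=\int W\,d\mu=O(\log(1/\zeta))$.
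\end{proof}

\subsection{Notation}

Logarithms are binary, $\chi(t)=e^{2\pi it}$, $\T=\R/\Z$, and $e_j$ is the $j$th standard basis vector. Constants may depend on $d$ and $M_0$, except in exponents, where they are absolute. The notation $\tO$ hides factors $\log^{O(d)}(M/(\eps\delta))$.

A \emph{$\tau$-table} for a function $c:I\to\mathbb C$ is a list of pairs $(m,\tilde c(m))$ with distinct $m\in I$, such that $|\tilde c(m)-c(m)|\le\tau$ for all $m\in I$. Here $\tilde c(m)=0$ if $m$ is not listed.

\section{From halfspaces to Fourier coefficients}\label{sec:red}

In this section, we reduce distance approximation to computing tables of Fourier coefficients. Fix an $(M,\delta)$-spread measure $\mu$. We use the following parameters:
\begin{itemize}
\item $A$ is the least power of two with $A\ge d+1$;
\item $L$ is the least integer with $2^L\ge(2/\delta+1+dA)/\eps$, and $\tau=\eps/(2L)$;
\item $r$ is the least power of two with $2d\,2^{-r}\le\tau$;
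\item $R=r(2^LA+1)$ and $I=\{m\in\Z^d:\|m\|_\infty\le R\}$.
\end{itemize}
Thus $L$ and $r$ are $O(\log(1/(\eps\delta)))$. The \emph{scales} are the $2L$ numbers $N=2^k$ with $-L<k\le L$.

Write $x=(x',x_d)$. For $p=(w,\theta)\in P:=[-A,A]^d$, let $\ell_p(x)=x_d+\ip w{x'}+\theta$. On the cube, every halfspace equals $\sgn(\sigma\ell_p)$ for some $\sigma\in\{\pm1\}$ and $p\in P$, after one of the $d$ coordinates is moved to the last position. To see this, divide by the largest weight in absolute value. If the threshold then exceeds $d+1$ in absolute value, the halfspace is constant on the cube, and the constants have the required form. We call the $d$ choices of last coordinate \emph{charts}, and give all formulas in one chart.

Let $b$ be the $r$-fold convolution of the indicator of $[-\frac12,\frac12]$. This B-spline is continuous and nonnegative, is supported on $[-\frac r2,\frac r2]$, and satisfies $\sum_{m\in\Z}b(y-m)=1$. Between consecutive integers it is a polynomial of degree less than $r$. Its Fourier transform is $\hat b(u)=(\sin(u/2)/(u/2))^r$. Put $\bb(y)=\prod_jb(y_j)$ and $\hat\bb(u)=\prod_j\hat b(u_j)$. For each scale $N$, define
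\begin{equation}\label{eq:c}
c_N(m)=\int_{1/2}^1\int\frac{f(x)\,e^{iNsx_d}}{s\,\hat\bb(z/r)}\;e^{i\ip mz/r}\,d\mu(x)\,ds,\qquad\text{where }z=(sx',s).
\end{equation}

\begin{proposition}\label{prop:red}
Suppose we are given $\tau$-tables for $c_N$ on $I$, for all scales and charts, with $S$ entries in total. In time $\tO(S+1)$, we can find a number $v$ and a halfspace $h$ such that both $v$ and $\int fh\,d\mu$ are within $14\eps$ of $\sup_{h'\in\cH}\int fh'\,d\mu$.
\end{proposition}

If $\mu$ is a restriction of $\cD$ with mass at least $1-\eps$, then $(1-v)/2$ and $h$ are valid outputs of a proper approximator with error $O(\eps)$. Rescaling $\eps$ removes the constant.

\subsection{Approximating all correlations by a sparse spline}

\begin{lemma}\label{lem:spline}
For all $u\in[-1/r,1/r]^d$ and $y\in\R^d$, we have $2^{-d}\le\hat\bb(u)\le1$ and
\[
\Big|e^{i\ip uy}-\sum_{m\in\Z^d}\frac{e^{i\ip mu}}{\hat\bb(u)}\,\bb(y-m)\Big|\le\tau .
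\]
\end{lemma}
\begin{proof}
Consider one coordinate. We have $1\geq\hat b(u)\ge(1-u^2/24)^r\ge1/2$. By Poisson summation, and since $r$ is even,
\[
\sum_{m\in\Z}\frac{e^{imu}}{\hat b(u)}\,b(y-m)=\sum_{k\in\Z}\frac{\hat b(u+2\pi k)}{\hat b(u)}e^{i(u+2\pi k)y}=e^{iuy}\Big(1+\sum_{k\ne0}\Big(\frac u{u+2\pi k}\Big)^re^{2\pi iky}\Big).
\]
As $|u|\le1/2$, the last sum has absolute value at most $2\sum_{k\ge1}(10k)^{-r}\le2^{-r}$. The product over all coordinates has error at most $(1+2^{-r})^d-1\le2d\,2^{-r}\le\tau$.
\end{proof}

Given the tables $\tilde c_N$ of one chart, define
\[
F(p)=\frac2\pi\sum_N\sum_{m\in I}\operatorname{Im}\tilde c_N(m)\;\bb(rNp-m).
\]

\begin{lemma}\label{lem:approx}
For all $p\in P$ and $\sigma\in\{\pm1\}$, we have $\big|\int f\sgn(\sigma\ell_p)\,d\mu-\sigma F(p)\big|\le6\eps$.
\end{lemma}
\begin{proof}
Let $\Si(y)=\int_0^y\frac{\sin t}t\,dt$, and define the odd function
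\[
\Sigma(u)=\frac2\pi\int_{2^{-L}}^{2^L}\frac{\sin tu}t\,dt=\frac2\pi\big(\Si(2^Lu)-\Si(2^{-L}u)\big).
\]
For $y>0$ we have $0\le\Si(y)\le\min(y,2)$ and $|\Si(y)-\pi/2|\le2/y$. Hence $|\Sigma|\le2$ and $|\Sigma(u)-\sgn u|\le2^{-L}(2/|u|+|u|)$. The latter is at most $\eps$ when $\delta\le|u|\le1+dA$. On the cube, $|\ell_p|\le1+dA$, and the slab $|\ell_p|\le\delta$ has mass at most $\eps$. So replacing $\sgn(\sigma\ell_p)$ by $\sigma\Sigma(\ell_p)$ changes the integral by at most $4\eps$.

Split the range of $t$ into the intervals $[N/2,N]$ and substitute $t=Ns$. Since $s\ell_p(x)=sx_d+\ip pz$,
\[
\int f\,\Sigma(\ell_p)\,d\mu=\frac2\pi\sum_N\operatorname{Im}\int_{1/2}^1\int\frac{f(x)e^{iNsx_d}}s\,e^{iN\ip pz}\,d\mu(x)\,ds .
\]
Apply Lemma~\ref{lem:spline} with $u=z/r$ and $y=rNp$. The double integral is then within $\tau$ of $\sum_mc_N(m)\bb(rNp-m)$, and only indices $m\in I$ contribute. The translates of $\bb$ are nonnegative and sum to $1$, so replacing $c_N$ by $\tilde c_N$ costs another $\tau$. Over all scales, these errors add up to at most $\frac2\pi\cdot2L\cdot2\tau\le2\eps$.
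\end{proof}

\subsection{Maximizing the spline}

\begin{fact}[\cite{Ren92}]\label{fact:ren}
Feasibility of $O(d)$ polynomial inequalities of degree at most $D$ in $d$ real variables can be decided with $(dD)^{O(d)}$ arithmetic operations. For rational coefficients, the bit complexity is larger by a factor polynomial in their length.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
By Lemma~\ref{lem:approx}, it suffices to find, in each chart and for each $\sigma$, a point $p$ that maximizes $\sigma F$ on $P$ to within $2\eps$. We then output the best value found and the corresponding halfspace.

Call the cubes of the grid $\frac1{rN}\Z^d$ the \emph{cells of scale $N$}. They are dyadic. A term $\bb(rNp-m)$ is supported on $r^d$ such cells, and is a polynomial of degree less than $dr$ on each. Mark these cells for every listed pair $(N,m)$. Start with the $2^d$ dyadic cubes of side $A$ that form $P$, and split a cube into its $2^d$ children whenever it strictly contains a marked cell. A marked cell causes $O(L)$ splits, so we obtain $\tO(S+1)$ leaves in time $\tO(S+1)$.

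Fix a leaf $C$ and a scale $N$. If $C$ is larger than the cells of scale $N$, then it contains no marked one, so all terms of that scale vanish on $C$. Otherwise $C$ lies in a single cell, and at most $r^d$ terms of that scale are nonzero on it. Thus $F$ is a polynomial of degree less than $dr$ on $C$. We can write it down in time $\tO(1)$ by looking up these terms in the sorted tables.

We have $|\tilde c_N|\le2^d+1$ and $|b'|\le1$. So $|F|=\tO(1)$, and $F$ has Lipschitz constant $\tO(2^L)$. Binary search with Fact~\ref{fact:ren} finds a value $v_C\ge\max_C\sigma F-\eps$ such that $\sigma F\ge v_C$ is feasible on $C$. Now subdivide $C$ for $O(L)$ rounds, always keeping a child on which this inequality is feasible. Every point of the final cube has value at least $v_C-\eps$. Each leaf takes time $\tO(1)$.
\end{proof}

\section{Distance approximation with queries}\label{sec:query}

In this section, we prove our main result.

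\begin{theorem}\label{thm:query}
Let $d\ge2$ be a constant. Let $\cD$ be a standard distribution, or a distribution with bounded density that can be evaluated in constant time. Then $\cD$ has a proper, nonadaptive approximator with running time $\eps^{-2}\log^{O(d)}(1/\eps)$. Every approximator for $\cD$ uses $\Omega(1/\eps^2)$ samples and queries in total.
\end{theorem}

The proof gives time $\tO(M/\eps^2)$ for every $(M,\delta)$-spread measure with a line sampler.

\subsection{Large Fourier coefficients from a noisy oracle}

\begin{lemma}\label{lem:sft}
Suppose that an oracle, on input $\xi\in\T^d$, returns an independent complex random variable $Y(\xi)$, and that $\int\E|Y(\xi)|^2d\xi\le V$ with $V\geq1$. Let $c(m)=\int\E[Y(\xi)]\,\chi(\ip m\xi)\,d\xi$. With probability $1-\eta$, nonadaptive oracle calls yield a $\tau$-table for $c$ on $I$ in time $V\tau^{-2}\log^{O(1)}(VR/(\tau\eta))$.
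\end{lemma}
\begin{proof}
Let $J$ be the least integer with $2^J>2R$. Let $B$ be the least power of two with $B\ge2^{10}(dJ+1)V/\tau^2$. For independent uniform $u,v\in\T^d$, define
\[
U_u(\beta)=\frac1B\sum_{k=0}^{B-1}Y(u+kv)\,\chi(k\beta),\qquad\beta\in\tfrac1{8B}\Z/\Z .
\]
One fast Fourier transform computes all $8B$ values.

\textbf{One coefficient.} Fix $m\in I$. Let $\beta_m$ be the grid point nearest to $\ip mv$. Then $\beta_m\equiv\ip mv+\phi/B\pmod1$ with $|\phi|\le1/16$. The points $u+kv$ are uniform and pairwise independent. So the variables $X_k=Y(u+kv)\chi(\ip m{u+kv})-c(m)$ are pairwise independent, with mean $0$ and variance at most $V$. We have
\begin{equation}\label{eq:bucket}
\chi(\ip mu)\,U_u(\beta_m)=\kappa\,c(m)+E,\qquad\kappa=\frac1B\sum_k\chi(k\phi/B),\quad E=\frac1B\sum_kX_k\,\chi(k\phi/B).
\end{equation}
Here $\kappa$ can be computed from $m$ and $v$ as a geometric sum, and $|\kappa|\ge\cos(\pi/8)>1/2$. Although $\phi$ depends on $v$, expanding the exponential gives a bound that does not involve $\phi$:
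\[
|E|\le\sum_{j\ge0}\frac{(\pi/8)^j}{j!}\,\Big|\frac1B\sum_k(k/B)^jX_k\Big| .
\]
The right side has $L^2$ norm at most $e^{\pi/8}\sqrt{V/B}\le2\sqrt{V/B}$. Therefore
\begin{equation}\label{eq:cheb}
\Pr[\,|E|>\tau/8\,]\le\frac1{4(dJ+1)} .
\end{equation}

\textbf{Location.} Using the same $v$, compute $U_u$ and also $U_{u'}$ for each $u'=u+2^{-j}e_l$, where $l\in[d]$ and $j\in[J]$. Suppose $|c(m)|\ge\tau$. By \eqref{eq:cheb}, all $dJ+1$ errors are at most $\tau/8$ with probability at least $3/4$. In that case, by \eqref{eq:bucket}, the argument of $U_u(\beta_m)/U_{u'}(\beta_m)$ is within $2\arcsin(1/4)<\pi/4$ of the argument of $\chi(m_l/2^j)$. Given $m_l\bmod2^{j-1}$, the two possible values of $\chi(m_l/2^j)$ are opposite. So these ratios determine $m_l\bmod2^J$ bit by bit, and hence determine $m$.

Run this decoding for all $8B$ values of $\beta$, and keep the results that lie in $I$. After $O(\log(|I|/\eta))$ independent repetitions, the list contains every $m$ with $|c(m)|\ge\tau$, except with probability $\eta/2$.

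\textbf{Estimation.} Draw fresh $u,v$. For each listed $m$, the number $\chi(\ip mu)U_u(\beta_m)/\kappa$ is within $\tau/4$ of $c(m)$ with probability at least $3/4$. Repeat $O(\log(|I|/\eta))$ times, and take the medians of the real and imaginary parts. Except with probability $\eta/2$, all resulting estimates have error at most $\tau$. The oracle calls never depend on earlier answers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:query}}

\begin{proof}
\textbf{Upper bound.} Take $\mu$ and its line sampler from Lemma~\ref{lem:spread}. Fix a chart and a scale $N$. We build an oracle whose Fourier coefficients are the numbers $c_N(m)$.

Given $\xi\in[-\frac12,\frac12)^d$, put $z=2\pi r\xi$. If $z$ is not of the form $(sx',s)$ with $s\in[\frac12,1]$ and $x'\in[-1,1]^{d-1}$, return $0$. Otherwise run the line sampler on $x'$ to get $(x,W)$, query $f(x)$ if $W\neq0$, and return
\[
Y(\xi)=\frac{(2\pi r)^d\,W\,f(x)\,e^{iNsx_d}}{s^d\,\hat\bb(z/r)} .
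\]
We have $d\xi=(2\pi r)^{-d}s^{d-1}\,dx'\,ds$ and $\chi(\ip m\xi)=e^{i\ip mz/r}$. Comparing with \eqref{eq:c} gives $\int\E[Y(\xi)]\chi(\ip m\xi)\,d\xi=c_N(m)$. Moreover,
\[
\int\E|Y(\xi)|^2d\xi\le(2\pi r)^d\,4^d\,M\int_{1/2}^1s^{-d-1}ds\le(16\pi r)^dM .
\]
Apply Lemma~\ref{lem:sft} with $\eta=1/(10dL)$ to each of the $2dL$ pairs of a chart and a scale. With probability at least $4/5$, this produces all tables in time $\tO(M/\eps^2)$. Proposition~\ref{prop:red} completes the algorithm.

\textbf{Lower bound.} Apply Lemma~\ref{lem:labels} with $\varphi\equiv0$ and with $\varphi\equiv10\eps$. With probability $0.99$, the distance is within $\eps/2$ of $\frac12$ in the first case, and of $\frac12-5\eps$ in the second. An approximator therefore distinguishes the two cases with constant advantage. Each sample or query reveals at most one new independent sign, whose mean is $0$ or $10\eps$. Distinguishing these means takes $\Omega(1/\eps^2)$ signs.
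\end{proof}

\section{Distance approximation from samples}\label{sec:sample}

In this section, we show that samples alone suffice to beat the SQ lower bound.

\begin{theorem}\label{thm:sample}
Let $d\ge2$ be a constant. Each standard distribution has a proper sample-based approximator with running time $(1/\eps)^{O(d/\log d)}$. There is also a single such approximator for all distributions with bounded density; it needs to know only $M_0$.
\end{theorem}

\subsection{Large Fourier coefficients from random samples}

For a random variable $Z$ on a finite group $G$, let $\col(Z)=|G|\sum_z\Pr[Z=z]^2$. This is the squared $L^2$ norm of the density of $Z$ with respect to the uniform distribution. In particular, $\col(Z)\geq1$.

\begin{lemma}\label{lem:bkw}
Let $(Z,Y)\in\Z_q^d\times\mathbb C$ be random, with $|Y|\le1$ and $\col(Z)\le V$. Let $c(m)=\E[Y\chi(\ip mZ/q)]$. Let $a\in[d]$ and $\tau'\in(0,1)$. With probability $1-\eta$, independent copies of $(Z,Y)$ yield a $\tau'$-table for $c$ on $\Z_q^d$ in time
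\[
V\,q^{\lceil d/a\rceil}\,(2/\tau')^{2^{a+1}}\log^{O(1)}(q/(\tau'\eta)).
\]
\end{lemma}
\begin{proof}
Split the coordinates into $a$ blocks, each taking at most $K=q^{\lceil d/a\rceil}$ values. Let $G_k$ be the group formed by the first $k$ blocks. We define pairs $(Z_k,Y_k)\in G_k\times\mathbb C$ for $k=a,\dots,1$.

With probability $1/2$, the pair $(Z_a,Y_a)$ is $(Z,Y)$. Otherwise $Z_a$ is uniform and $Y_a=0$. For $k\ge2$, write $Z_k=(Z',Z'')$, where $Z''$ is the $k$th block. Take two copies of $(Z_k,Y_k)$ that share $Z''$ and are conditionally independent given it. Let $Z_{k-1}$ be the difference of their parts $Z'$. Let $Y_{k-1}$ be the first label times the complex conjugate of the second. Put $c_k(m)=\E[Y_k\chi(\ip m{Z_k}/q)]$, so that $c_a=c/2$.

\textbf{Large coefficients survive.} By Cauchy--Schwarz, every $(m',m'')\in G_k$ satisfies
\begin{equation}\label{eq:square}
c_{k-1}(m')=\E_{Z''}\Big|\E\big[Y_k\chi(\ip{m'}{Z'}/q)\mid Z''\big]\Big|^2\ge|c_k(m',m'')|^2 .
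\end{equation}
Let $\lambda=(\tau'/2)^{2^{a-1}}$. If $|c(m)|\ge\tau'$, then for every $k$, the first $k$ blocks of $m$ index a coefficient of $c_k$ of absolute value at least $\lambda$.

\textbf{Few coefficients are large.} We claim that every value of $Z_k$ has probability at least $1/(2|G_k|)$, and that $\col(Z_k)\le2^{a-k}V$. For $k=a$, this follows from the construction and convexity. Assume it for $k$. Let $\nu$ be the law of $Z_k$, let $\pi_\beta=\Pr[Z''=\beta]$, and let $\nu_\beta$ be the law of $Z'$ given $Z''=\beta$. The law of $Z_{k-1}$ is
\[
\nu'(z)=\sum_\beta\sum_y\nu(y+z,\beta)\,\nu_\beta(y)\ge\sum_\beta\frac1{2|G_k|}=\frac1{2|G_{k-1}|}.
\]
Convolution with a probability distribution does not increase the $\ell_2$ norm. Using convexity and $\pi_\beta\ge|G_{k-1}|/(2|G_k|)$, we get
\[
\|\nu'\|_2^2\le\sum_\beta\pi_\beta\|\nu_\beta\|_2^2=\sum_\beta\frac1{\pi_\beta}\sum_y\nu(y,\beta)^2\le\frac{2|G_k|}{|G_{k-1}|}\,\|\nu\|_2^2 .
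\]
This proves the claim. By Parseval's identity, $\sum_m|c_k(m)|^2\le\col(Z_k)\le2^aV$.

\textbf{Sampling.} We can produce $n$ independent copies of $(Z_{k-1},Y_{k-1})$ from $5n$ copies of $(Z_k,Y_k)$. Match each of the first $n$ copies with the earliest unused one among the others that has the same last block. With an infinite supply of partners, this would give exactly the right distribution. Since $\pi_\beta\ge1/(2K)$, Chernoff bounds show that each $\beta$ occurs at most $2n\pi_\beta$ times among the first $n$ copies, and at least $2n\pi_\beta$ times among the other $4n$, except with total probability $2Ke^{-n/(6K)}$. So for $n\ge 6K\ln(4a^2K/\eta)$, we get $n$ copies at each level from $O(n)$ original samples, with total failure probability at most $\eta/2$.

\textbf{Search.} By Hoeffding's inequality, $O(\lambda^{-2}\log(q/\eta))$ copies at each level estimate all $c_k(m)$ to within $\lambda/4$, except with probability $\eta/2$. Start with a list containing the empty prefix. For $k=1,\dots,a$, extend each listed prefix by one block in all possible ways. Keep the extensions whose estimate has absolute value at least $3\lambda/4$. Each list has at most $2^{a+2}V/\lambda^2$ entries, and by \eqref{eq:square} the last one contains every $m$ with $|c(m)|\ge\tau'$. Output this list with its estimates doubled. The time is $VK\lambda^{-4}$ up to logarithmic factors.
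\end{proof}

\subsection{Proof of Theorem~\ref{thm:sample}}

\begin{proof}
Take $X$, $\mu$, $M$, and $\delta$ from Lemma~\ref{lem:spread}. Fix a chart and a scale $N$. Draw a labeled sample $(x,f(x))$ and a uniform $s\in[\frac12,1]$. If $x\notin X$, let $\xi\in\T^d$ be uniform and let $Y=0$. Otherwise put $z=(sx',s)$ and
\[
\xi=\frac z{2\pi r},\qquad Y=\frac{f(x)\,e^{iNsx_d}}{2^{d+1}\,s\,\hat\bb(z/r)} .
\]
Then $|Y|\le1$ and $c_N(m)=2^d\,\E[Y\chi(\ip m\xi)]$. The event $x\in X$ contributes $2(2\pi r)^ds^{1-d}\rho_d(x')$ to the density of $\xi$, and the squared $L^2$ norm of this contribution is at most $(4\pi r)^dM$. So the density of $\xi$ has squared norm at most $V:=2+2(4\pi r)^dM$.

Let $q=\lceil2^{d+2}\pi dR/\tau\rceil$ and $Z=\lfloor q\xi\rfloor\bmod q$. Averaging a density over cells does not increase its norm, so $\col(Z)\le V$. For $m\in I$, replacing $\xi$ by $Z/q$ changes $2^d\,\E[Y\chi(\ip m\xi)]$ by at most $2^{d+1}\pi dR/q\le\tau/2$. Also $q>2R$, so $I$ embeds in $\Z_q^d$. Hence Lemma~\ref{lem:bkw}, with $\tau'=2^{-d-1}\tau$ and $\eta=1/(10dL)$, gives a $\tau$-table for $c_N$ on $I$.

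We have $V=\tO(1)$ and $q=\tO(1/(\eps^2\delta))=\tO(\eps^{-4})$. Choose $a=\lceil\frac12\log d\rceil$, so that $2^{a+1}\le4\sqrt d$. Computing all tables and applying Proposition~\ref{prop:red} takes time
\[
\tO\big((1/\eps)^{4\lceil d/a\rceil+4\sqrt d}\big)=(1/\eps)^{O(d/\log d)} .
\]
The algorithm uses nothing about $\cD$ beyond the scaling, $X$, $M$, and $\delta$.
\end{proof}

\begin{remark}\label{rem:bits}
This algorithm can work with $O(\log(1/\eps))$ bits of each sample. The only discontinuous operations on samples are the test $x\in X$ and the rounding of $q\xi$. A point is within distance $\zeta$ of a discontinuity with probability $\tO(\sqrt\zeta)$; for the rounding, this follows from the bound $V$ by Cauchy--Schwarz. We can take $\zeta$ to be a large power of $\eps$. The labels $Y$ and the tables are needed only to accuracy $\poly(\eps)$, and Fact~\ref{fact:ren} applies to rational inputs.
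\end{remark}

\section{A matching lower bound from lattice problems}\label{sec:lower}

In this section, we show that improving the order of the exponent in Theorem~\ref{thm:sample} would give faster lattice algorithms. We do not use the parameters of Section~\ref{sec:red}.

Lattices have full rank in $\R^n$, and inputs have $\poly(n)$ bits. Let $\lambda_1(\Gamma)$ be the length of a shortest nonzero vector of $\Gamma$, and let $\Gamma^*$ be the dual lattice. In $\mathrm{GapSVP}_\gamma$, we must distinguish $\lambda_1(\Gamma)\le\lambda$ from $\lambda_1(\Gamma)>\gamma\lambda$. A \emph{$\Delta$-decoder} for $\Gamma$ maps every point within distance $\Delta$ of $\Gamma$ to the nearest lattice vector. The problem $\mathrm{BDD}_\alpha$ asks for the nearest lattice vector to a point within distance $\alpha\lambda_1(\Gamma)$ of $\Gamma$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for all constants $d\ge2$ and $\omega$. Suppose that an algorithm with running time $O((1/\eps)^\omega)$ is either
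\begin{enumerate}
\item[(a)] a sample-based approximator for one of the standard distributions on $\R^d$, or
\item[(b)] an approximator, with queries allowed, for all distributions on $[0,1]^d$ with density at most $2$.
\end{enumerate}
Then $\mathrm{BDD}_{1/(6d)}$ and $\mathrm{GapSVP}_{\sqrt n}$ have quantum algorithms with running time $O(2^{C\omega n\log d/d})$.
\end{theorem}

\begin{corollary}
Suppose that, for some $c>0$, no quantum algorithm solves $\mathrm{GapSVP}_{\sqrt n}$ in time $O(2^{cn})$. Then the best exponent in both (a) and (b) is $\Theta(d/\log d)$.
\end{corollary}

Exact shortest and closest vectors can be found in time $2^{O(n)}$ \cite{MV13}. By choosing $C$ large, we may therefore assume that $\omega\log d/d$ is smaller than any desired absolute constant. Theorem~\ref{thm:query} gives $\omega\ge2$, so we may also assume that $d$ is large. Let $k=d-1$ in the case of the sphere, and $k=d$ otherwise. Let $n$ be large, and fix a prime $Q$ and a bias $\beta_0$ with
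\[
(8k+2)^{n/k}\le Q\le2(8k+2)^{n/k},\qquad\beta_0=\tfrac12e^{-\pi n/(2k^2)} .
\]
Then $(Q/\beta_0)^\omega=2^{O(\omega n\log d/d)}$.

\subsection{Prior work: decoding and Gaussian sampling}

The discrete Gaussian $D_{\Lambda,r}$ gives each $v\in\Lambda$ probability proportional to $e^{-\pi\|v\|^2/r^2}$.

\begin{fact}[{\cite[Lemma 3.14 and its proof]{Reg09}}]\label{fact:regev}
Given $\Gamma$, a number $\Delta<\lambda_1(\Gamma)/2$, and oracle access to a $\Delta$-decoder for $\Gamma$, a polynomial-time quantum algorithm outputs a sample within statistical distance $2^{-\Omega(n)}$ of $D_{\Gamma^*,r}$, where $r=\sqrt{n/2}/\Delta$.
\end{fact}

\begin{fact}[\cite{LLL82,Bab86}]\label{fact:lll}
In polynomial time, one can approximate $\lambda_1(\Gamma)$ within a factor $2^n$, and one can implement a $2^{-n}\lambda_1(\Gamma)$-decoder.
\end{fact}

\begin{fact}[\cite{Pei09,LM09}]\label{fact:lm}
For $\gamma>2\sqrt{n/\log n}$, there is a randomized polynomial-time reduction from $\mathrm{GapSVP}_\gamma$ to $\mathrm{BDD}_\alpha$ in the same dimension, where $\alpha=\sqrt{n/\log n}/\gamma$.
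\end{fact}

We also use the packing bound: a lattice $\Gamma$ has at most $(2t+1)^n$ vectors of length at most $t\lambda_1(\Gamma)$.

\subsection{Detecting a faint cosine}

For $s\in\Z_Q^k$ and $\beta\in[0,1]$, let $\mathsf{Cos}(s,\beta)$ be the distribution of pairs $(a,y)\in\Z_Q^k\times\{\pm1\}$ in which $a$ is uniform and $\E[y\mid a]=\beta\cos(2\pi\ip as/Q)$.

\begin{lemma}\label{lem:cos}
Under either hypothesis of Theorem~\ref{thm:lower}, there are a number $T=\Theta((Q/\beta_0)^\omega)$ and a classical $\poly(T)$-time algorithm with the following guarantee. Given $T$ samples from $\mathsf{Cos}(s,\beta)$, for any unknown $s$, it distinguishes $\beta=0$ from $\beta\ge\beta_0$ with error at most $0.4$.
\end{lemma}
\begin{proof}
The \emph{cell} of $a$ is $(a+[0,1)^k)/Q$. On this cell, put $\varphi(x)=\beta\cos(2\pi\ip as/Q)$. We first show that some halfspace $h$ of $\R^k$ satisfies
\begin{equation}\label{eq:corr}
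\int_{[0,1)^k}\varphi h\ge\frac{\beta\,(2/\pi)^k}{2+2\pi kQ}.
\end{equation}
Choose representatives with $|s_j|\le Q/2$. Let $\psi(u)=\cos(2\pi u-\pi\sum_js_j/Q)$. The average of $\psi(\ip xs)$ over the cell of $a$ is
\[
\cos(2\pi\ip as/Q)\prod_j\frac{\sin(\pi s_j/Q)}{\pi s_j/Q},
\]
and each factor in the product is at least $2/\pi$. The mean of $\cos^2(2\pi\ip as/Q)$ is at least $1/2$. So $\int\varphi(x)\psi(\ip xs)\,dx\ge\frac\beta2(2/\pi)^k$. On the cube, $\ip xs$ lies in an interval $[l,l']$ of length at most $kQ/2$, and there
\[
\psi(\ip xs)=\psi(l)+\int_l^{l'}\psi'(\theta)\,\frac{1+\sgn(\ip xs-\theta)}2\,d\theta .
\]
This is a combination of halfspaces with total weight at most $1+\pi kQ$. One of them, or its negation, satisfies \eqref{eq:corr}.

\textbf{Case (a).} Define $\iota:[0,1)^k\to\R^d$ to be the inclusion or, for the sphere, the map $x\mapsto(x,1)/\|(x,1)\|$. Every halfspace of $\R^k$ has the form $h\circ\iota$ with $h\in\cH$. The image $\cD_0$ of the uniform distribution under $\iota$ has an explicit bounded density with respect to $\cD$. Hence $\cD=p_0\cD_0+(1-p_0)\cD_1$ for a constant $p_0>0$ and a distribution $\cD_1$ that can be sampled by rejection.

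Transform a pair $(a,y)$ as follows. With probability $p_0$, output $(\iota(x),y)$ for a uniform $x$ in the cell of $a$. Otherwise output a point from $\cD_1$ with a uniform label. The point has law $\cD$. Define $\eps=\Theta(\beta_0/Q)$ by $10\eps=p_0\beta_0(2/\pi)^k/(2+2\pi kQ)$. The best correlation of the label with a halfspace is $0$ if $\beta=0$, and is at least $10\eps$ if $\beta\ge\beta_0$.

Run the approximator on the transformed samples, and let $T$ bound its running time. By Lemma~\ref{lem:labels}, up to error probability $0.02$, we may regard the samples as labeled by a function whose distance to $\cH$ is at least $\frac12-\frac\eps2$ in the first case and at most $\frac12-\frac{9\eps}2$ in the second. The estimate distinguishes these cases. The approximator reads at most $T$ bits of each sample, and we can generate these bits in time $\poly(T)$ with total statistical error $0.01$.

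\textbf{Case (b).} Define $\eps$ as above with $p_0=1$. Fix $f(x)=(-1)^{\lfloor2JQx_1\rfloor}$ with $J=\lceil1/\eps\rceil$. This function is balanced on every cell, and we can answer queries to it ourselves. Given $(a,y)$, output a uniform point of the cell of $a$ at which $f=y$. This point has density $1+f\varphi\le2$, so the correlation of $f$ with $h$ under its law is $\int fh+\int\varphi h$. On each line parallel to $e_1$, the halfspace $h$ changes sign at most once. Hence $|\int fh|\le1/(JQ)\le\eps$. The two cases have the same distance bounds as before.
\end{proof}

\subsection{Identifying a coset}

Let $\Gamma=B\Z^n$, let $H\in\Z_Q^{k\times n}$ have rank $k$, and let $\Gamma'=\{Bu:u\in\Z^n,\ Hu\equiv0\pmod Q\}$. The coset of $Bu$ modulo $\Gamma'$ is determined by $Hu\in\Z_Q^k$.

\begin{lemma}\label{lem:coset}
Suppose $r\lambda_1(\Gamma)\ge2\sqrt n$. There is a classical algorithm with the following guarantee. Given a point $t=Bu+z$ with $u\in\Z^n$ and $\|z\|\le\sqrt{n/2}/(kr)$, and given independent samples from $D_{(\Gamma')^*,r}$, it outputs $Hu$ with probability $1-\eta$ in time $\poly(T,n)\log(1/\eta)$.
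\end{lemma}
\begin{proof}
Let $s=Hu$ and $\rho(x)=e^{-\pi r^2\|x\|^2}$, and write $\rho(S)=\sum_{x\in S}\rho(x)$. Group the nonzero vectors of $\Gamma$ by the integer part of their length divided by $\lambda_1(\Gamma)$. The packing bound gives
\[
\vartheta:=\sum_{x\in\Gamma\setminus\{0\}}\rho(x/2)\le\sum_{j\ge1}\big((2j+3)e^{-\pi j^2}\big)^n\le2^{-n}.
\]
In particular, $1\le\rho(\Gamma')\le2$, and $\beta:=\rho(z)/\rho(\Gamma')$ lies in $[\beta_0,1]$.

Each $v\in(\Gamma')^*$ defines a character of $\Gamma/\Gamma'\cong\Z_Q^k$. So there is a unique $a(v)\in\Z_Q^k$, computable by linear algebra, such that $\ip v{Bu'}\equiv\ip{a(v)}{Hu'}/Q\pmod1$ for all $u'\in\Z^n$. For $v\sim D_{(\Gamma')^*,r}$ and $x\in\R^n$, Poisson summation gives $\E\,\chi(\ip vx)=\rho(\Gamma'+x)/\rho(\Gamma')$. Expanding the indicator of $a(v)=a$ in the characters of $\Z_Q^k$, we obtain
\[
\Phi_x(a):=Q^k\,\E\big[\chi(\ip vx)\,\mathbf 1_{a(v)=a}\big]=\frac1{\rho(\Gamma')}\sum_{u'\in\Z^n}\chi(-\ip a{Hu'}/Q)\,\rho(Bu'+x).
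\]
For $x=0$, the terms with $Hu'=0$ contribute $1$, and the others contribute at most $\vartheta$. For $x=t$, the term $u'=-u$ contributes $\beta\chi(\ip as/Q)$. The others contribute at most $\vartheta$, because $\|z\|\le\lambda_1(\Gamma)/2$ implies $\|x'+z\|\ge\|x'\|/2$ for all nonzero $x'\in\Gamma$. Thus
\begin{equation}\label{eq:phi}
|\Phi_0(a)-1|\le2^{-n},\qquad|\Phi_t(a)-\beta\chi(\ip as/Q)|\le2^{-n}.
\end{equation}

To test a guess $g\in\Z_Q$ for $s_j$, draw $v$ and a uniform $\xi\in\Z_Q$. Output $a'=a(v)+\xi e_j$ together with a sign $y$ of mean $\cos(2\pi(\ip vt+\xi g/Q))$. By \eqref{eq:phi}, for every $a$, the number $Q^k\Pr[a'=a]$ is within $2^{-n}$ of $1$, and $Q^k\,\E[y\mathbf 1_{a'=a}]$ is within $2^{-n}$ of
\[
\operatorname{Re}\,\E_\xi\big[\beta\,\chi(\ip{a-\xi e_j}s/Q)\,\chi(\xi g/Q)\big]=\beta\cos(2\pi\ip as/Q)\,\mathbf 1_{g=s_j}.
\]
So $(a',y)$ is within statistical distance $2^{-n}$ of $\mathsf{Cos}(s,\beta)$ if $g=s_j$, and of $\mathsf{Cos}(s,0)$ otherwise. Computing the cosine to $n$ bits adds $O(2^{-n})$. Since $\omega\log d/d$ is small, $T2^{-n}=o(1)$, and Lemma~\ref{lem:cos} decides whether $g=s_j$ with error at most $0.45$. For each of the $kQ=O(T)$ pairs $(j,g)$, take the majority of $O(\log(kQ/\eta))$ runs.
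\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
By Fact~\ref{fact:lm} with $\gamma=\sqrt n$, it suffices to solve $\mathrm{BDD}_{1/(6k)}$ with failure probability $2^{-\Omega(n)}$. Let $\Gamma_0\subseteq\Z^n$ be the input lattice. By Fact~\ref{fact:lll}, one of $O(n)$ guesses for $\lambda$ satisfies $\lambda_1(\Gamma_0)/2\le\lambda\le\lambda_1(\Gamma_0)$. We try all of them and return the closest lattice vector found. Fix a correct guess.

\textbf{The chain.} For $i=1,\dots,n$, take a basis $B_i$ of $\Gamma_{i-1}$ in Hermite normal form, draw a uniform $H_i\in\Z_Q^{k\times n}$, and let $\Gamma_i=\{B_iu:H_iu\equiv0\pmod Q\}$. The matrix $H_i$ has rank $k$ except with probability at most $Q^{k-n}$. There are at most $(4k+1)^n$ nonzero vectors in $\Gamma_{i-1}$ that are shorter than $2k\lambda_1(\Gamma_{i-1})$. None of them lies in $Q\Gamma_{i-1}$, since $Q\ge2k$. So each belongs to $\Gamma_i$ with probability $Q^{-k}\le(8k+2)^{-n}$. Hence, except with probability $2^{-\Omega(n)}$, we have $\lambda_1(\Gamma_i)\ge(2k)^i\lambda$ for all $i$.

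Put $\Delta_i=k^{i-1}\lambda/3$ and $r_i=\sqrt{n/2}/\Delta_i$. Then
\begin{equation}\label{eq:params}
\Delta_i\le\frac{2^{-i}\lambda_1(\Gamma_i)}{3k},\qquad r_i\lambda_1(\Gamma_{i-1})\ge3\sqrt{n/2}\ge2\sqrt n,\qquad\Delta_{i-1}=\frac{\sqrt{n/2}}{kr_i}.
\end{equation}

\textbf{The decoders.} For $i=n,\dots,0$, we construct a deterministic classical circuit that is a $\Delta_i$-decoder for $\Gamma_i$. For $i=n$, use Fact~\ref{fact:lll} and the first inequality in \eqref{eq:params}.

Suppose we have the decoder for $\Gamma_i$. Fact~\ref{fact:regev} then provides samples from $D_{\Gamma_i^*,r_i}$. By \eqref{eq:params}, Lemma~\ref{lem:coset} applies to $\Gamma=\Gamma_{i-1}$ and $\Gamma'=\Gamma_i$. Given a point $t$ within distance $\Delta_{i-1}$ of $\Gamma_{i-1}$, it finds the coset of the nearest lattice vector modulo $\Gamma_i$. Subtract from $t$ a representative $B_iu$ of this coset with $u\in\{0,\dots,Q-1\}^n$. The result is within distance $\Delta_{i-1}\le\Delta_i$ of $\Gamma_i$. Decode it with one call to the decoder for $\Gamma_i$, and add the representative back.

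To make this procedure deterministic, we draw its samples and coins once and fix them. This is valid for the following reason. Each $\Gamma_i$ is an integer lattice with determinant $Q^{ki}\det\Gamma_0$, so all the bases have $\poly(n)$ bits. Every point passed to a decoder is the original target or a query made in Fact~\ref{fact:regev}, minus at most $n$ coset representatives. All such points have at most $\ell$ bits, for some $\ell=\poly(n)$. Take $\eta=2^{-\ell-n-1}$ in Lemma~\ref{lem:coset}. By a union bound, with probability $1-2^{-n}$, one choice of exact samples and coins works for all of these points at once.

Our samples are not exact. However, we use only $\poly(T,n)$ of them in total, each with error $2^{-\Omega(n)}$. Since $\omega\log d/d$ is small, their total error is still $2^{-\Omega(n)}$.

\textbf{Efficiency.} Each decoder calls the previous one once, so the circuit sizes add up along the chain and remain $\poly(T,n)$. Generating $\poly(T,n)$ samples with these circuits takes quantum time $\poly(T,n)=2^{O(\omega n\log d/d)}$. Finally, $\Delta_0=\lambda/(3k)\ge\lambda_1(\Gamma_0)/(6k)$, so the last decoder solves the given instance.
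\end{proof}

\end{document}
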